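\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\grpd}{\rightrightarrows}
\newcommand{\inv}{^{-1}}
\newcommand{\til}{\widetilde}
\newcommand{\ldiv}{\backslash}

\title{On Hilbert's fifth problem for diffeological groups and groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

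\begin{abstract}
We prove that every connected diffeological group of finite dimension is the quotient of a Lie group by a totally disconnected central subgroup. No charts, separation axiom or countability condition are assumed. Such a group is a Lie group as soon as it is $T_0$ or simply connected. This follows from a dichotomy valid in every diffeological group: either the $m$-fold product of a plot needs at least $m$ parameters for every $m$, or the plot lifts to a Lie group.

We also determine the local structure of all homogeneous diffeological spaces of finite dimension, and show that a finite-dimensional diffeological groupoid with submersive source has a Lie algebroid over each of its leaves. As a consequence we obtain an intrinsic characterization of the singular Lie groupoids that Villatoro introduced to repair Lie's third theorem.
\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
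\tableofcontents

\section{Introduction}
Every Lie groupoid can be differentiated to a Lie algebroid, but not every Lie algebroid arises in this way~\cite{AM}. The natural candidate for an integration of an algebroid $A$ is its \v Severa--Weinstein groupoid $\Pi_1(A)$, and Crainic and Fernandes~\cite{CF} determined when this groupoid is a manifold. When it is not, it is still a diffeological groupoid, so one may try to do Lie theory with diffeological spaces in place of manifolds.

Villatoro~\cite{Vil} carried this out for a class of spaces that he calls \emph{quasi-\'etale}. These are locally quotients of manifolds by equivalence relations that are totally disconnected and satisfy a rigidity axiom. He calls a groupoid in this category, with a manifold of objects, a \emph{singular Lie groupoid}. He extends the Lie functor to singular Lie groupoids and proves that $\Pi_1(A)$ is a singular Lie groupoid with algebroid $A$.

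\subsection{Main question}
In \cite{Vil} the choice of category is described as a ``Goldilocks problem'': the category must be large enough to contain $\Pi_1(A)$ and small enough to allow differentiation. The quasi-\'etale axioms are designed to achieve both. It is not clear from the construction whether they are one possible choice among many, or whether the group law forces them.

For topological groups the corresponding question is Hilbert's fifth problem, whose solution~\cite{Gle,MZ} says that a locally Euclidean group is a Lie group. In diffeology the weakest reasonable substitute for ``locally Euclidean'' is finite dimension in the sense of Iglesias-Zemmour~\cite{IZdim}: a space has dimension at most $n$ if every plot factors locally through a plot with at most $n$ parameters. This condition provides no charts and no separation. The quotient of $\RR$ by \emph{any} equivalence relation satisfies it, and the plots with $n$ parameters may form an uncountable family of mutually incompatible maps.

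\begin{question}
Assume nothing beyond finite dimension.
\begin{itemize}
\item Does a diffeological group have a Lie algebra, and is it a singular Lie group?
\item Is a homogeneous diffeological space quasi-\'etale?
\item Can a diffeological groupoid be differentiated, and when is it a singular Lie groupoid?
\end{itemize}
\end{question}

\subsection{Our solution}
For groups the answer is yes. As in \cite{Vil}, a subset is called \emph{totally disconnected} if every plot with values in it is locally constant.

\begin{theorem}\label{thm:group}
Let $G$ be a diffeological group of finite dimension. Then the identity component of $G$ is isomorphic to $H/K$, where $H$ is a simply connected Lie group with $\dim H=\dim G$ and $K$ is a totally disconnected central subgroup. In particular, the diffeological groups of finite dimension are exactly the singular Lie groups.

If $G$ is connected, and is either $T_0$ or simply connected, then $G$ is a Lie group.
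\end{theorem}

We deduce this from a stronger statement about a single plot, in which nothing is assumed about the group.

\begin{theorem}\label{thm:growth}
Let $G$ be a diffeological group and let $\gamma$ be a plot with $\gamma(0)=e$. Suppose that for some $m$ the product
\[ (p_1,\dots,p_m)\mapsto \gamma(p_1)\cdots\gamma(p_m) \]
factors near the origin through a plot with $n<m$ parameters. Then there exist a simply connected Lie group $H$ with $\dim H\le n$, a smooth homomorphism $\psi\colon H\to G$ with totally disconnected kernel, and a smooth map $\til\gamma$ into $H$ such that $\gamma=\psi\circ\til\gamma$ near $0$.
\end{theorem}

We call a diffeological space \emph{homogeneous} if every smooth motion of a point extends to a smooth motion of a neighborhood of that point (Definition~\ref{def:homogeneous}). Every coset space of every diffeological group has this property.

\begin{theorem}\label{thm:homogeneous}
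A connected diffeological space $X$ is homogeneous and of finite dimension if and only if each of its points has an open neighborhood diffeomorphic to
\[ \RR^a\times H/K, \]
where $H$ is a connected Lie group and $K$ is a dense, totally disconnected subgroup. Such a space is quasi-\'etale. If it is $T_0$, then it is locally diffeomorphic to Euclidean space.
\end{theorem}

For a groupoid $\CG\grpd M$ we write $\CG_x$ for the source fiber over $x$, and $\CG_x^\circ$ for the component of the unit in $\CG_x$. We say that $\CG$ is \emph{locally a quotient of a manifold} if every arrow lies in the image of a local subduction whose domain is a manifold. Submersions are defined in Definition~\ref{def:submersion}.

\begin{theorem}\label{thm:groupoid}
Let $\CG\grpd M$ be a diffeological groupoid over a connected manifold, whose source map is a submersion. Suppose that the source fibers have finite dimension, as is the case if $\CG$ has finite dimension.
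\begin{enumerate}[(a)]
\item The source fibers are quasi-\'etale. The sets $t(\CG_x^\circ)$ partition $M$ into immersed submanifolds. The restriction of $\CG$ to each of them is a transitive singular Lie groupoid, and so has a Lie algebroid.
\item $\CG$ is a singular Lie groupoid if and only if it is locally a quotient of a manifold and
\[ \dim\CG=\dim M+\dim\CG_x\qquad\text{for all }x\in M. \]
\end{enumerate}
\end{theorem}

Thus for groups and for homogeneous spaces the quasi-\'etale axioms are consequences of finite dimension. For groupoids they are consequences along each leaf. Transversally to the leaves this fails: Examples~\ref{ex:cross} and~\ref{ex:jump} show that neither condition in (b) can be dropped. We do not treat Lie's second theorem for groupoids in this article.

\subsection{Methods and outline}
The difficulty is that a plot of an arbitrary diffeological space has neither a derivative nor a rank. We get around this by forming long products of a plot. By hypothesis such a product factors through a smooth map $F$ to $\RR^n$, and $F$ does have a rank. The rank cannot increase with every factor. At a step where it does not, the constant rank theorem lets us absorb the new factor into the previous ones. The previous factors have to be taken at generic parameter values, but the new factor is absorbed \emph{at its given base point}, however singular it is there. This is what rules out exotic plots.

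Section~\ref{section:diffeology} recalls the notions we need from diffeology and from \cite{Vil}, and introduces nondegenerate plots. Section~\ref{section:homogeneous} defines homogeneous spaces and proves the two lemmas on which everything else rests. In Section~\ref{section:groups} we prove Theorems~\ref{thm:growth} and~\ref{thm:group}. Section~\ref{section:proof} is the most technical part and contains the proof of Theorem~\ref{thm:homogeneous}. In Section~\ref{section:groupoids} we apply these results to source fibers, leaves and isotropy groups, and obtain Theorem~\ref{thm:groupoid}.

\subsection{Related work}
The closest result to Theorem~\ref{thm:group} is in \cite[\S5.1]{Vil}, where a connected \emph{quasi-\'etale} group is shown to be a quotient of a Lie group. The charts are assumed there, and our task is to construct them. The charts we find have the unique lifting property that defines Barre's Q-manifolds~\cite{Bar}. Quotients of Lie groups by finitely generated subgroups occur in higher Lie theory, where they are called ``finite-dimensional diffeological groups'' by definition~\cite{Hen,RW}. Apart from finite generation, Theorem~\ref{thm:group} turns that description into a theorem.

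Diffeological groups go back to Souriau~\cite{Sou}. Aintablian and Blohmann~\cite{AB} differentiate groupoids in a class of diffeological spaces that carry a tangent structure. That class is again specified by axioms, and it is aimed at infinite-dimensional examples. Tseng and Zhu~\cite{TZ} integrate Lie algebroids by \'etale stacks. Smoothness along leaves has been proved for particular groupoids, for example by Debord~\cite{Deb} and by Joshi and Villatoro~\cite{JV}. Those results use the construction of the groupoid, and they conclude that the source fibers are manifolds, which is false in the generality of Theorem~\ref{thm:groupoid}.

Theorem~\ref{thm:homogeneous} is in the spirit of Yamabe's theorem on arcwise connected subgroups~\cite{Yam} and of the theorem of Repov\v s, Skopenkov and \v S\v cepin on smoothly homogeneous compacta~\cite{RSS}. In both of these the space lies in an ambient manifold, which we do not have.

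Several ideas in the proofs are classical. Stabilization of dimension along iterated products is used in Sussmann's orbit theorem~\cite{Sus}, and in the theory of algebraic groups and groups of finite Morley rank. Recovering a group from generic data is Weil's idea~\cite{Wei}. Section~\ref{subsection:model} adapts Cartan's proof of the closed subgroup theorem, and the resulting local model is the one familiar from Molino's theory of transversely parallelizable foliations~\cite{Mol}.

\section*{Notation}
Manifolds are finite-dimensional, Hausdorff and second countable. Simply connected spaces are connected. Topological terms applied to a diffeological space refer to its D-topology, in which a set is open if its preimage under every plot is open. Subsets and quotients carry the subset and quotient diffeologies.

Plots have nonempty domains, and we allow the domain to be any manifold. We write $\gamma\colon(P,0)\to(X,x)$ for a plot defined on a neighborhood $P$ of the origin in a Euclidean space, with $\gamma(0)=x$. A statement about \emph{small} vectors is one that holds on some ball around the origin. In each proof the ball is shrunk only finitely many times.

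\section{Diffeology}\label{section:diffeology}
We refer to \cite{IZ} for the basic theory. Recall that a smooth map $f\colon Y\to X$ is a \emph{local subduction} if, for every $y\in Y$, every plot $(P,0)\to(X,f(y))$ lifts near $0$ to a plot $(P,0)\to(Y,y)$. A local subduction is open and its image carries the quotient diffeology. Hence two local subductions with the same domain and the same fibers have diffeomorphic images. The connected components of a diffeological space are open, and every plot is locally contained in one of them.

\subsection{Dimension and nondegenerate plots}
The \emph{dimension of a plot} is the dimension of its domain.

\begin{definition}
Let $\gamma\colon P\to X$ be a plot and let $p\in P$. We write $\dim_p\gamma$ for the least dimension of a plot $q$ such that $\gamma=q\circ F$ near $p$ for some smooth map $F$. The \emph{dimension} of $X$ is the supremum of the numbers $\dim_p\gamma$. A plot $q\colon U\to X$ is \emph{nondegenerate} if $\dim_uq=\dim U$ for all $u\in U$.
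\end{definition}

This is the dimension defined in \cite{IZdim} by means of generating families. A nondegenerate plot has dimension at most $\dim X$. It remains nondegenerate when it is restricted to an open set, or composed with a diffeomorphism between open subsets of $X$.

\begin{lemma}\label{lem:nondegenerate}
Let $X$ be a diffeological space.
\begin{enumerate}[(a)]
\item If $q$ is nondegenerate and $q=q'\circ F$, with $q'$ a plot and $F$ smooth, then $F$ is an immersion on a dense open set.
\item Every plot $\gamma$ can be written, on some nonempty open set, as $q\circ S$, where $S$ is a surjective submersion and $q$ is nondegenerate of dimension $\min_p\dim_p\gamma$.
\item A plot with totally disconnected fibers is nondegenerate.
\item If $q\colon U\to X$ is a nondegenerate local subduction, then every nonempty open subset of $q(U)$ has dimension $\dim U$.
\end{enumerate}
\end{lemma}
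\begin{proof}
Any nonempty open set contains a smaller one on which a given smooth map has constant rank $r$. There the map is locally a submersion onto an $r$-dimensional submanifold.

In (a) this forces $r=\dim U$. For (b), write $\gamma=q\circ S$ near a point where $\dim_p\gamma$ is least, with $q$ of that least dimension. By minimality, $S$ is a submersion wherever its rank is locally constant. Restrict $S$ to such an open set and $q$ to its image. If $q$ factored near some point through a plot of smaller dimension, then so would $\gamma$.

For (c), a smooth map to a manifold of smaller dimension is constant along some nonconstant curve. For (d), every plot of the open subset lifts locally to $U$, which gives one inequality. Nondegeneracy gives the other.
\end{proof}

\subsection{Quasi-\'etale spaces}
\begin{definition}[\cite{Vil}]
A \emph{quasi-\'etale chart} of $X$ is a local subduction $q\colon U\to X$ from a manifold, with totally disconnected fibers, such that every smooth map $f$ from an open subset of $U$ to $U$ with $q\circ f=q$ is a local diffeomorphism. The space $X$ is \emph{quasi-\'etale} if it is covered by the images of such charts.
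\end{definition}

It is proved in \cite[\S3.4]{Vil} that a local subduction from a quasi-\'etale space to a manifold is a submersion in the quasi-\'etale category exactly when its fibers are quasi-\'etale. We may therefore use the following form of the definition. A \emph{singular Lie groupoid} is a diffeological groupoid $\CG\grpd M$ over a manifold such that $s$ is a local subduction, and $\CG$ and all its source fibers are quasi-\'etale. By \cite[Theorem 1.1]{Vil}, the Lie functor extends to a functor from singular Lie groupoids to Lie algebroids.

\begin{definition}
A plot $q\colon U\to X$ has \emph{unique lifting} if any two smooth maps $a,b$ into $U$ with $q\circ a=q\circ b$ that agree at a point agree near that point. A \emph{Q-chart} is a local subduction with unique lifting.
\end{definition}

\begin{lemma}\label{lem:Qchart}
Let $q\colon U\to X$ be a Q-chart.
\begin{enumerate}[(a)]
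\item $q$ is a quasi-\'etale chart.
\item Let $\pi\colon V\to X$ be a plot with $\dim V\le\dim U$. Suppose that $q=\pi\circ a$ near $u\in U$ for a smooth map $a$, and put $v=a(u)$. Then $a$ is a local diffeomorphism at $u$. In particular $\pi$ is a Q-chart near $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (b), lift $\pi$ to a map $b$ with $q\circ b=\pi$ and $b(v)=u$. Unique lifting gives $b\circ a=\mathrm{id}$ near $u$. So $a$ is an immersion at $u$, and hence a local diffeomorphism. For (a), comparing a plot in a fiber with a constant map shows that the fibers are totally disconnected. The last axiom is (b) with $\pi=q$.
\end{proof}

\begin{example}\label{ex:coset}
If $K$ is a totally disconnected subgroup of a Lie group $H$, then $H\to H/K$ is a Q-chart. Indeed, a local lift can be translated by elements of $K$, and for two lifts $a,b$ of the same plot the map $a\inv b$ is locally constant.
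\end{example}

We will use two classical facts about Lie groups. First, every local Lie group is isomorphic near its unit to a simply connected Lie group. Second, let $H$ be a simply connected Lie group, let $N$ be a connected open neighborhood of $e$, and let $\lambda$ be a map from $N$ to an abstract group with $\lambda(ab)=\lambda(a)\lambda(b)$ whenever $a,b,ab\in N$. Then $\lambda$ extends uniquely to a homomorphism on $H$ \cite[Ch.~II, \S VII]{Che}. We call this the \emph{monodromy principle}.

\section{Homogeneous diffeological spaces}\label{section:homogeneous}
\subsection{Motions}
\begin{definition}\label{def:homogeneous}
A \emph{motion} of $X$ at $x$, with parameters in $(P,0)$, is a smooth map $(p,z)\mapsto g_p(z)\in X$, defined on an open neighborhood of $(0,x)$ in $P\times X$, such that:
\begin{itemize}
\item each $g_p$ is a diffeomorphism from its domain onto an open subset of $X$;
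\item $g_0$ is the identity on its domain.
\end{itemize}
The space $X$ is \emph{homogeneous} if every plot $\gamma\colon(P,0)\to(X,x)$ agrees near $0$ with $p\mapsto g_p(x)$ for some motion $g$.
\end{definition}

If $g$ and $g'$ are motions at $x$, then so is $(p,p')\mapsto g_p\circ g'_{p'}$, on its natural domain. Homogeneity is a local property. In a connected homogeneous space any two points have diffeomorphic pointed neighborhoods, because this equivalence relation on points is locally constant along plots.

\begin{example}\label{ex:homogeneous}
If $K$ is any subgroup of any diffeological group $G$, then $G/K$ is homogeneous. Lift $\gamma$ locally to a plot $\til\gamma$ of $G$, and let $g_p$ be left translation by $\til\gamma(p)\til\gamma(0)\inv$.
\end{example}

\begin{example}
Smooth dependence on $p$ is essential. Give $\RR^2$ the diffeology generated by smooth curves. It has dimension $1$, and translations act transitively by diffeomorphisms. It is not quasi-\'etale, since a chart would have dimension at most $1$ and could not lift both coordinate axes through the same point.
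\end{example}

\subsection{Mobile plots}
The charts we are looking for will first appear in the following form.

\begin{definition}\label{def:mobile}
A plot $q\colon(U,0)\to(X,x)$, with $U\subseteq\RR^d$, is \emph{mobile} if it is nondegenerate and there exist a motion $g$ at $x$, with parameters in $\RR^d$, and a smooth operation $*$ on small vectors of $\RR^d$ such that
\begin{equation}\label{eq:mobile}
y*0=y,\qquad 0*u=u,\qquad g_y(q(u))=q(y*u).
\end{equation}
\end{definition}

By the inverse function theorem, for small $a$ and $b$ the equation $a*c=b$ has a unique small solution $c=a\ldiv b$, which depends smoothly on $a$ and $b$.

\begin{remark}\label{rem:mobile}
Let $q$ be nondegenerate and let $g$ be a motion at $q(u_1)$ whose parameter is based at $y_0$. Suppose that
\[ g_y(q(u))=q(\varphi(y,u)),\qquad \varphi(y_0,u)=u \]
near $(y_0,u_1)$, with $\varphi$ smooth, and that $y\mapsto\varphi(y,u_1)$ is a submersion at $y_0$. Then $q$, recentered at $u_1$, is mobile. To see this, reparametrize $y$ by a local section of this submersion through $y_0$.
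\end{remark}

\begin{lemma}\label{lem:unique}
Let $q$ be mobile and put $Z=q\inv(x)$. For small $a$ and $b$,
\begin{equation}\label{eq:fibers}
q(a)=q(b)\iff a\ldiv b\in Z.
\end{equation}
Moreover, $q$ has unique lifting on a neighborhood of $0$.
\end{lemma}
\begin{proof}
We have $q(b)=g_a(q(a\ldiv b))$ and $q(a)=g_a(x)$. Since $g_a$ is injective, \eqref{eq:fibers} follows.

We claim that a small smooth curve $z$ in $Z$ has zero derivative. Suppose that $z'(\tau_0)\ne0$, and put $c(\tau)=z(\tau_0)\ldiv z(\tau)$. This is a curve in $Z$ with $c(\tau_0)=0$ and $c'(\tau_0)\neq0$. For small $y$,
\[ q(y*c(\tau))=g_y(x)=q(y). \]
Let $\Sigma$ be a hyperplane transverse to $c'(\tau_0)$. The map $\Sigma\times\RR\to\RR^d$, $(y,\tau)\mapsto y*c(\tau)$, is a local diffeomorphism at $(0,\tau_0)$. Hence $q$ factors through $q|_\Sigma$ near $0$. This contradicts nondegeneracy and proves the claim.

Now let $a,b$ be smooth maps with small values and $q\circ a=q\circ b$. Then $a\ldiv b$ takes values in $Z$, so it is locally constant. It vanishes exactly where $a=b$.
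\end{proof}

\subsection{Absorbing a factor}
The next lemma concerns ordinary smooth maps. It is the only place where a bound on dimension is converted into a lift.

\begin{lemma}\label{lem:absorb}
Let $P$ be an open neighborhood of the origin in a Euclidean space, and let $F\colon P^m\to\RR^n$ be smooth, with $m>n$. For $y\in P^k$ put $F_k(y)=F(y,0,\dots,0)$. Then there exist $k<m$ and a nonempty open set $W\subseteq P^k$, on which $F_k$ has constant rank, with the following property. For every $y_0\in W$ there is a smooth map $R$ into $W$, defined near $(y_0,0)\in W\times P$, such that
\[ R(y,0)=y,\qquad F_{k+1}(y,p)=F_k(R(y,p)). \]
If $m\ge n+2$, we can take $k\ge1$.
\end{lemma}
\begin{proof}
Let $r_k$ be the maximal rank of $F_k$ on $P^k$. Then $0=r_0\le r_1\le\dots\le r_m\le n$. Hence $r_k=r_{k+1}$ for some $k<m$, and for some $k\geq1$ if $m\ge n+2$. Let $W$ be the set where $F_k$ has rank $r_k$.

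Fix $y_0\in W$. At $(y_0,0)$ the rank of $F_{k+1}$ is at least $r_k=r_{k+1}$, so it is constant nearby. There we can write $F_{k+1}=\iota\circ S$, with $S$ a submersion to $\RR^{r_k}$ and $\iota$ an embedding. The map $S_0=S(\cdot,0)$ is a submersion at $y_0$. Complete it to a coordinate system $(S_0,T)$ near $y_0$, and put
\[ R(y,p)=(S_0,T)\inv\bigl(S(y,p),T(y)\bigr).\qedhere \]
\end{proof}

\section{Finite-dimensional groups}\label{section:groups}
\subsection{Proof of Theorem~\ref{thm:growth}}
\begin{proof}
Call a plot $q\colon U\to G$ \emph{stable} if for every $u_0\in U$ there is a smooth map $(p,u)\mapsto\theta_p(u)\in U$, defined near $(0,u_0)$, such that
\begin{equation}\label{eq:stable}
\theta_0(u)=u,\qquad \gamma(p)\,q(u)=q(\theta_p(u)).
\end{equation}
We will show that a stable plot of least dimension is a translate of a local Lie group.

\emph{Step 1: stable plots exist.} Put $\Pi_k(y)=\gamma(y_k)\cdots\gamma(y_1)$. By hypothesis, after shrinking the domain $P$ of $\gamma$, the plot $\Pi_m$ factors through a smooth map $F$ from $P^m$ to an open subset of $\RR^n$. Lemma~\ref{lem:absorb} gives $k$ and $W$ such that, locally,
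\[ \gamma(p)\Pi_k(y)=\Pi_{k+1}(y,p)=\Pi_k(R(y,p)). \]
So $\Pi_k|_W$ is stable, and it factors through a plot of dimension $n$.

\emph{Step 2: a minimal stable plot.} Let $q\colon U\to G$ be a stable plot of least dimension $d$. Stability passes to open subsets. It also passes from $q'\circ S$ to $q'$ when $S$ is a surjective submersion, as one sees by using local sections of $S$. By Lemma~\ref{lem:nondegenerate}(b) it follows that
\begin{equation}\label{eq:minimal}
d\le\dim_vq'\quad\text{for every stable plot $q'$ and every point $v$ of its domain.}
\end{equation}
In particular $q$ is nondegenerate and $d\le n$.

\emph{Step 3: a local multiplication.} We may assume $U\subseteq\RR^d$. Fix $u_0\in U$ and $\theta$ as in \eqref{eq:stable}. Put $\Lambda_y=\theta_{y_j}\circ\dots\circ\theta_{y_1}$ for $y\in P^j$. Shrink $P$ so that, for $j\le d+1$, all these maps are defined near $u_0$ and are local diffeomorphisms there. Then
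\[ \Pi_j(y)\,q(u)=q(\Lambda_y(u))\qquad\text{for $u$ near $u_0$.} \]
Apply Lemma~\ref{lem:absorb} to the map $P^{d+1}\to\RR^d$, $y\mapsto\Lambda_y(u_0)$. We get an index $j$ and an open set $W'\subseteq P^j$ on which $\Theta(y)=\Lambda_y(u_0)$ has constant rank and locally satisfies $\theta_p(\Theta(y))=\Theta(R(y,p))$. Therefore $q\circ\Theta$ is stable on $W'$. By \eqref{eq:minimal} the rank of $\Theta$ is $d$.

Choose $y_0\in W'$ and put $u_1=\Theta(y_0)$ and $c(y)=\Pi_j(y)\Pi_j(y_0)\inv$. Near $(y_0,u_1)$,
\[ c(y)\,q(u)=q\bigl(\Lambda_y\Lambda_{y_0}\inv(u)\bigr). \]
Recenter $q$ at $u_1$ and reparametrize $y$ as in Remark~\ref{rem:mobile}. We obtain an operation $*$ with $c(y)q(u)=q(y*u)$. Setting $u=0$ gives $q(y)=c(y)q(0)$. Hence $c$ is nondegenerate and
\[ c(0)=e,\qquad c(y)c(u)=c(y*u). \]
So $c$ is mobile, with left translation by $c(y)$ as the motion. Moreover, stability of $q$ at its new origin gives $\gamma(p)q(0)=q(\theta_p(0))$, that is, $\gamma(p)=c(\theta_p(0))$. Thus $\gamma$ lifts through $c$.

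\emph{Step 4: the Lie group.} By Lemma~\ref{lem:unique}, $c$ has unique lifting near $0$. The maps $(y*u)*v$ and $y*(u*v)$ both lift $c(y)c(u)c(v)$, and they agree at the origin. So $*$ is associative near $0$ and defines a local Lie group. Identify it with a neighborhood of $e$ in a simply connected Lie group $H$ of dimension $d$. By the monodromy principle, $c$ extends to a homomorphism $\psi\colon H\to G$. It is smooth because it is smooth near $e$. Its kernel is totally disconnected by unique lifting and translation.
\end{proof}

\begin{remark}
Any abstract group becomes a diffeological group if all maps are declared to be plots. So Theorem~\ref{thm:growth} contains a statement with no diffeology in it. Let $\gamma$ be an arbitrary map from a neighborhood of $0$ to an abstract group, with $\gamma(0)=e$. If $\gamma(p_1)\cdots\gamma(p_m)$ is determined near the origin by fewer than $m$ smooth real functions, then near $0$ the map $\gamma$ is a smooth map to a Lie group followed by an abstract homomorphism.
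\end{remark}

\subsection{Proof of Theorem~\ref{thm:group}}
\begin{proof}
Consider the smooth homomorphisms $\psi\colon H\to G$ with $H$ a simply connected Lie group and $K=\ker\psi$ totally disconnected. By Lemma~\ref{lem:nondegenerate}(c), $\dim H\le\dim G$. Choose one with $\dim H$ as large as possible. We claim that $\psi$ is a local subduction.

By translation it is enough to lift a plot $\gamma\colon(P,0)\to(G,e)$. Since $G$ has finite dimension, Theorem~\ref{thm:growth} applies to the plot $(p,h)\mapsto\gamma(p)\psi(h)$ at $(0,e)$. It gives a homomorphism $\psi'\colon H'\to G$ of the same kind and a local lift to $H'$. After translating the lift by an element of $\ker\psi'$, we obtain smooth maps $a$ and $b$ with
\[ \psi=\psi'\circ a,\quad a(e)=e,\qquad\gamma=\psi'\circ b,\quad b(0)=e. \]
The map $(h,h')\mapsto a(hh')\inv a(h)a(h')$ takes values in $\ker\psi'$, so it equals $e$ near $(e,e)$. Thus $a$ is a local homomorphism and has constant rank. Its fibers lie in fibers of $\psi$, so it is an immersion. By maximality of $\dim H$ it is a local diffeomorphism, and $a\inv\circ b$ is the required lift.

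The image of $\psi$ is therefore an open connected subgroup, hence the identity component, and it is isomorphic to $H/K$. We have $\dim H=\dim G$ by Lemma~\ref{lem:nondegenerate}(d). For $k\in K$ the smooth map $h\mapsto hkh\inv$ takes values in $K$, so it is constant, and $K$ is central. By Example~\ref{ex:coset} and translation, $G$ is covered by Q-charts and is a singular Lie group. Conversely, the translates of one chart cover a singular Lie group, so it has finite dimension.

Now let $G=H/K$ be connected. The points of $\overline K/K$ cannot be distinguished by open sets. So if $G$ is $T_0$, then $K$ is closed. Being totally disconnected, it is then discrete, and $G$ is a Lie group.

Finally, by unique lifting the local lifts of a plot of $G$ form a covering space of its domain. Hence smooth paths and smooth homotopies lift to $H$. A path in $H$ from $e$ to $k\in K$ projects to a loop in $G$, and if this loop is null-homotopic then $k=e$. So $G=H$ if $G$ is simply connected.
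\end{proof}

\subsection{Lie's theorems for groups}
\begin{corollary}
The category of connected diffeological groups of finite dimension is equivalent to the category of pairs $(H,K)$ as in Theorem~\ref{thm:group}, where a morphism $(H,K)\to(H',K')$ is a Lie group homomorphism $H\to H'$ taking $K$ into $K'$. The simply connected groups form a subcategory equivalent to that of finite-dimensional Lie algebras.
\end{corollary}
\begin{proof}
Let $f\colon H/K\to H'/K'$ be a smooth homomorphism. The composite $H\to H'/K'$ has a unique lift near $e$ that preserves the unit. As in the preceding proof, this lift is a local homomorphism, so it extends to $H$. The extension covers $f$ near $e$, hence everywhere, and it takes $K$ into $K'$. The last statement follows from Theorem~\ref{thm:group} and the classical theorems of Lie.
\end{proof}

\begin{example}
A diffeological real vector space is smoothly contractible. If it has finite diffeological dimension, it is therefore a simply connected abelian Lie group $\RR^n$. Scalar multiplication is continuous and is the standard one for rational scalars, so it is standard. Thus every nonstandard vector space diffeology on $\RR^n$ has infinite dimension.
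\end{example}

\section{Proof of Theorem~\ref{thm:homogeneous}}\label{section:proof}
One direction is easy. By Example~\ref{ex:homogeneous}, $\RR^a\times H/K$ is homogeneous. By Example~\ref{ex:coset} and Lemma~\ref{lem:nondegenerate}, all its nonempty open subsets have dimension $a+\dim H$. So a connected space covered by such models is homogeneous and of finite dimension.

For the rest of this section, $X$ is connected and homogeneous, with $\dim X=n<\infty$. Let $d$ be the largest dimension of a nondegenerate plot of $X$. The argument for groups does not carry over, because we can no longer cancel on the right. Instead we apply Lemma~\ref{lem:absorb} twice, first to find a mobile plot and then to show that it lifts every other plot.

Both times we use it in the following form. Let $f$ be a motion at $x$ with parameters in $P$. For $y\in P^k$ put
\[ G_k(y)=f_{y_1}\circ\dots\circ f_{y_k},\qquad \Pi_k(y)=G_k(y)(x). \]
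Take $m=n+2$. After shrinking $P$, which we may make as small as we like, $\Pi_m$ is defined on $P^m$ and factors through a smooth map to $\RR^n$. Lemma~\ref{lem:absorb} gives $k\ge1$ and a nonempty open set $W\subseteq P^k$ such that, near each point of $W\times\{0\}$, there is a smooth map $R$ with
\begin{equation}\label{eq:star}
R(y,0)=y,\qquad G_k(y)\bigl(f_p(x)\bigr)=\Pi_k(R(y,p)).
\end{equation}
By Lemma~\ref{lem:nondegenerate}(b) we may shrink $W$ so that, on $W$,
\begin{equation}\label{eq:reduce}
\Pi_k=q'\circ S,\qquad S\text{ a submersion},\qquad q'\text{ nondegenerate}.
\end{equation}
The dimension of $q'$ is at most $d$.

\subsection{Existence of a mobile plot}
\begin{proposition}\label{prop:mobile}
$X$ has a mobile plot of dimension $d$.
\end{proposition}
\begin{proof}
Let $q\colon(P,0)\to(X,x)$ be nondegenerate of dimension $d$, and let $f$ be a motion with $f_p(x)=q(p)$. Choose $y_0\in W$, and put $h=G_k(y_0)$ and $\chi=S\circ R$. By \eqref{eq:star} and \eqref{eq:reduce}, near $(y_0,0)$ we have
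\[ G_k(y)(q(p))=q'(\chi(y,p)),\qquad \chi(y,0)=S(y). \]
In particular $h\circ q=q'\circ\chi_0$, where $\chi_0=\chi(y_0,\cdot)$. The plot $h\circ q$ is nondegenerate, so $\chi_0$ is an immersion at points $p_1$ arbitrarily close to $0$. As $q'$ has dimension at most $d$, the map $\chi_0$ is a local diffeomorphism at these points. If $p_1$ is close enough to $0$, then $y\mapsto\chi(y,p_1)$ is a submersion at $y_0$, because $S$ is.

The maps $g_y=h\inv\circ G_k(y)$ form a motion at $q(p_1)$, with parameter based at $y_0$. Near $(y_0,p_1)$ they satisfy
\[ g_y(q(p))=q\bigl(\chi_0\inv(\chi(y,p))\bigr), \]
where $\chi_0\inv$ is the local inverse at $p_1$. By Remark~\ref{rem:mobile}, $q$ is mobile at $p_1$.
\end{proof}

\subsection{Lifting arbitrary plots}
\begin{proposition}\label{prop:chart}
A mobile plot $q\colon(U,0)\to(X,x)$ of dimension $d$ is a Q-chart on a neighborhood of $0$.
\end{proposition}
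\begin{proof}
Let $g$ and $*$ be as in \eqref{eq:mobile}. We first lift an arbitrary plot $\gamma\colon(P,0)\to(X,x)$. Choose a motion $g'$ with $g'_p(x)=\gamma(p)$, and apply \eqref{eq:star} and \eqref{eq:reduce} to the motion
\[ f_{(p,v)}=g'_p\circ g_v. \]
Since $k\ge1$, the innermost factor of $G_k$ is a map $g_v$. Write the points of $W$ as $(w,v)$, where $w$ collects all the other parameters. Then
\[ G_k(w,v)=G'(w)\circ g_v,\qquad\Pi_k(w,v)=G'(w)(q(v)), \]
where each $G'(w)$ is a diffeomorphism between open subsets of $X$.

Fix $w_0$ such that the slice $w=w_0$ meets $W$, and put $h=G'(w_0)$. On this slice $h\circ q=q'\circ S(w_0,\cdot)$, and $h\circ q$ is nondegenerate of dimension $d$. As before, $S(w_0,\cdot)$ is a local diffeomorphism at some point $v_0$. Composing $S$ with its local inverse, we get a smooth map $S'$ with
\[ \Pi_k=h\circ q\circ S'\quad\text{near }(w_0,v_0),\qquad S'(w_0,v_0)=v_0. \]
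Now evaluate \eqref{eq:star} at $y=(w_0,v_0)$ and at the parameter $(p,0)$. We obtain
\[ h\bigl(g_{v_0}(\gamma(p))\bigr)=h\bigl(q(a(p))\bigr),\qquad a(p)=S'\bigl(R((w_0,v_0),(p,0))\bigr),\qquad a(0)=v_0. \]
Since $v_0$ is small, $q(a(p))=g_{v_0}\bigl(q(v_0\ldiv a(p))\bigr)$. Cancelling the injective maps $h$ and $g_{v_0}$ gives
\[ \gamma(p)=q\bigl(v_0\ldiv a(p)\bigr),\qquad v_0\ldiv a(0)=0. \]
So every plot at $x$ lifts through the point $0\in U$.

Next let $v$ be small and let $\gamma$ be a plot at $q(v)=g_v(x)$. Then $g_v\inv\circ\gamma$ has a lift $b$ through $0$, and $v*b$ is a lift of $\gamma$ through $v$. Thus $q$ is a local subduction near $0$. It has unique lifting by Lemma~\ref{lem:unique}.
\end{proof}

Any two points of $X$ have diffeomorphic pointed neighborhoods. So $X$ is covered by Q-charts and is quasi-\'etale, and it is enough to find the local model at one point.

\subsection{The local model}\label{subsection:model}
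Let $q\colon(U,0)\to(X,x)$ be a mobile Q-chart. Put $Z=q\inv(x)$ and let $C$ be the closure of $Z$ in $U$.

\begin{lemma}\label{lem:localgroup}
Near $0$, the set $C$ is a submanifold and $(C,*)$ is a local Lie group. For small $y\in U$ and small $c,c'\in C$,
\begin{equation}\label{eq:assoc}
(y*c)*c'=y*(c*c').
\end{equation}
\end{lemma}
\begin{proof}
For small $z\in Z$ we have $q(y*z)=q(y)$. Together with \eqref{eq:fibers}, this shows that small elements of $Z$ are closed under $*$ and $\ldiv$. For small $z,z'\in Z$, the maps $y\mapsto(y*z)*z'$ and $y\mapsto y*(z*z')$ both lift $q$ on a fixed ball, and they agree at $y=0$. The set where they agree is closed, and it is open by unique lifting. So they agree on the whole ball. By continuity, small elements of $C$ are closed under $*$ and $\ldiv$, and satisfy \eqref{eq:assoc}.

Let $T$ be the set of all limits of sequences $c_j/\varepsilon_j$, with $c_j\in C$ and $\varepsilon_j\to0^+$. Take such a limit $v$, and let $Y_v$ be the vector field $Y_v(y)=\frac{d}{d\tau}\big|_{0}\,y*(\tau v)$. Uniformly for small $y$,
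\[ y*c_j=y+\varepsilon_jY_v(y)+o(\varepsilon_j). \]
Start at $0$ and apply the map $y\mapsto y*c_j$ a total of $\lfloor\tau/\varepsilon_j\rfloor$ times. The resulting points lie in $C$. By convergence of Euler's method they tend to $e_v(\tau)$, where $e_v$ is the integral curve of $Y_v$ with $e_v(0)=0$. So $e_v(\tau)\in C$ for small $\tau\ge0$.

Replacing $c_j$ by $c_j\ldiv0$ shows that $-v\in T$, so $e_v(\tau)\in C$ for small $\tau$ of either sign. For $v,w\in T$ the curve $e_v(\tau)*e_w(\tau)$ lies in $C$ and has initial velocity $v+w$. Hence $T$ is a linear subspace.

Choose a basis $v_1,\dots,v_r$ of $T$ and a linear complement $\Sigma$ of $T$. Let
\[ E(\tau)=e_{v_1}(\tau_1)*\dots*e_{v_r}(\tau_r)\in C. \]
The map $(\sigma,\tau)\mapsto\sigma*E(\tau)$, with $\sigma\in\Sigma$, is a local diffeomorphism at the origin. Suppose that $\sigma*E(\tau)\in C$. Multiplying on the right by $E(\tau)\ldiv0$ and using \eqref{eq:assoc}, we find $\sigma\in C$. But $0$ is isolated in $C\cap\Sigma$, for otherwise $T\cap\Sigma\ne0$. So $\sigma=0$. Thus near $0$ the set $C$ is the image of the immersion $E$, and the lemma follows.
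\end{proof}

Identify a neighborhood of $0$ in $C$ with a neighborhood of $e$ in a simply connected Lie group $H$. Then $Z$ becomes a dense subset of that neighborhood. We next show that $Z$ is the germ of a subgroup.

\begin{lemma}\label{lem:globalize}
There is a dense, totally disconnected subgroup $K\subseteq H$ that coincides with $Z$ near $e$.
\end{lemma}
\begin{proof}
Let $N$ be a small symmetric neighborhood of $e$. By \eqref{eq:fibers}, for $h,h'\in N$ we have $q(h)=q(h')$ if and only if $h\inv h'\in Z$. Put $Y=q(N)$. Given $h\in N$, we can choose $z\in Z$ as close to $h\inv$ as we like, and $q(hz)=q(h)$. So every point of $Y$ has representatives arbitrarily close to $e$.

Choose a connected, symmetric, open neighborhood $N_1$ of $e$ with $N_1^3\subseteq N$. For $a\in N_1^2$ define
\[ \lambda_a\colon Y\to Y,\qquad\lambda_a(q(h))=q(ah)\quad(h\in N_1). \]
This is well defined because $(ah)\inv(ah')=h\inv h'$. If $a,b\in N_1$, then $\lambda_a\lambda_b=\lambda_{ab}$, as one sees by choosing a representative $h\in N_1$ with $bh\in N_1$. In particular $\lambda_a$ is bijective for $a\in N_1$.

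By the monodromy principle, $\lambda|_{N_1}$ extends to an action of $H$ on the set $Y$. Let $K$ be the stabilizer of $x$. Then $K\cap N_1=Z\cap N_1$. The closure of $K$ is a subgroup containing $N_1$, so $K$ is dense. It is totally disconnected because $Z$ is.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:homogeneous}. Let $\Sigma_0$ be a small ball in $\Sigma$ and let $N_2$ be a small open neighborhood of $e$ in $H$. The map $(\sigma,h)\mapsto\sigma*h$ is a diffeomorphism near the origin, so
\[ \pi\colon\Sigma_0\times N_2\to X,\qquad\pi(\sigma,h)=q(\sigma*h) \]
is a local subduction. By \eqref{eq:fibers} and \eqref{eq:assoc}, $\pi(\sigma,h)=\pi(\sigma',h')$ if and only if
\[ \sigma'*h'=(\sigma*h)*z=\sigma*(hz) \]
for some small $z\in Z$. This means that $\sigma=\sigma'$ and $h\inv h'\in K$. So $\pi$ has the same fibers as the projection $\Sigma_0\times N_2\to\Sigma_0\times H/K$. That projection is a local subduction, and it is onto because $K$ is dense. Hence the image of $\pi$ is an open neighborhood of $x$ diffeomorphic to $\Sigma_0\times H/K$.

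Finally, since $K$ is dense, open sets cannot distinguish the points of $\{0\}\times H/K$. If $X$ is $T_0$, then $H/K$ is a point and the model is Euclidean. \qed

\section{Finite-dimensional groupoids}\label{section:groupoids}
Throughout this section $\CG\grpd M$ is a diffeological groupoid over a manifold, that is, a groupoid whose arrows form a diffeological space and whose structure maps are smooth.

\begin{definition}\label{def:submersion}
The source map is a \emph{submersion} if every plot of $\CG$ factors locally through a plot $\Gamma$ such that $s\circ\Gamma$ is a submersion of manifolds.
\end{definition}

A submersion has a local section through every arrow, so it is a local subduction. The converse holds when $\CG$ is locally a quotient of a manifold. In particular the source map of every singular Lie groupoid is a submersion.

\subsection{Source fibers}
\begin{lemma}\label{lem:fibers}
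Suppose that $s$ is a submersion, and let $x\in M$.
\begin{enumerate}[(a)]
\item Let $\gamma\colon(P,0)\to(\CG_x,a)$ be a plot. After shrinking $P$ to a ball, there exist an open neighborhood $O$ of $t(a)$ and a smooth map $\sigma\colon P\times O\to\CG$ such that
\[ s(\sigma(p,y))=y,\qquad\sigma(0,y)=1_y,\qquad\sigma(p,t(a))\,a=\gamma(p), \]
and such that each map $t\circ\sigma(p,\cdot)$ is an open embedding.
\item $\CG_x$ is homogeneous, and any two of its points have diffeomorphic pointed neighborhoods.
\item $\dim\CG_x\le\dim\CG$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Factor $\gamma$ near $0$ through a plot $\Gamma_1$ with $s\circ\Gamma_1$ a submersion. Applying the definition to the pointwise inverse of $\Gamma_1$, factor $\Gamma_1$ in turn through a plot $\Gamma$ with $t\circ\Gamma$ a submersion. At the relevant point $s\circ\Gamma$ is a submersion too, since $s\circ\Gamma_1$ factors through it.

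The kernels of the two differentials have a common complement. So there are coordinates $(z,x')$, with our point at $(z_0,x)$, such that $s(\Gamma(z,x'))=x'$ and $\beta=t\circ\Gamma(z_0,\cdot)$ is a diffeomorphism near $x$. In these coordinates $\gamma(p)=\Gamma(z(p),x)$. Put
\[ \sigma(p,y)=\Gamma\bigl(z(p),\beta\inv(y)\bigr)\cdot\Gamma\bigl(z_0,\beta\inv(y)\bigr)\inv. \]
The three identities hold. The last property holds after shrinking $P$ and $O$, because $t\circ\sigma(0,\cdot)$ is the identity.

(b) The maps $g_p(b)=\sigma(p,t(b))\,b$ form a motion of $\CG_x$ with $g_p(a)=\gamma(p)$. Left translation by the local bisection $\Gamma(z_0,\cdot)$ is a diffeomorphism from a neighborhood of $1_x$ in $\CG_x$ to a neighborhood of $a$.

(c) Let $\gamma$ be a plot of $\CG_x$. Write it locally as $\gamma'\circ F$, where $\gamma'$ is a plot of $\CG$ of dimension at most $\dim\CG$. Locally $\gamma'(w)=\Gamma(z(w),x'(w))$, for a plot $\Gamma$ with $s(\Gamma(z,x'))=x'$. Then $w\mapsto\Gamma(z(w),x)$ is a plot of $\CG_x$ of the same dimension as $\gamma'$, and $\gamma$ factors through it by $F$.
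\end{proof}

If $\CG_x$ has finite dimension, it follows from Section~\ref{section:proof} that it is covered by Q-charts, all of dimension $\dim\CG_x$. This proves the first assertion of Theorem~\ref{thm:groupoid}(a).

\subsection{Leaves}
\begin{lemma}\label{lem:transitive}
Let $\mathcal{H}\grpd L$ be a diffeological groupoid over a manifold. Suppose that, for some $x\in L$, the map $t\colon\mathcal{H}_x\to L$ has a local section near every point of $L$, and that the isotropy group $I$ at $x$ has finite dimension. Then $\mathcal{H}$ is a singular Lie groupoid.
\end{lemma}
\begin{proof}
Let $\lambda$ and $\lambda'$ be local sections over $O$ and $O'$. The map
\[ O\times I\times O'\to t\inv(O)\cap s\inv(O'),\qquad(y,i,y')\mapsto\lambda(y)\,i\,\lambda'(y')\inv \]
is a diffeomorphism onto an open subset of $\mathcal{H}$, and such subsets cover $\mathcal{H}$. By Theorem~\ref{thm:group} and Example~\ref{ex:coset}, $I$ is covered by Q-charts. So $\mathcal{H}$ and its source fibers are covered by Q-charts, and $s$ is locally a projection.
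\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groupoid}(a)]
Give $L=t(\CG_x^\circ)$ the quotient diffeology from $\CG_x^\circ$. If $a\in\CG_x^\circ$, then right translation by $a$ identifies $\CG_{t(a)}^\circ$ with $\CG_x^\circ$. So these sets partition $M$, and the diffeology of $L$ does not depend on the choice of $x\in L$. The space $L$ is connected and of finite dimension. It is Hausdorff because it injects smoothly into $M$.

We claim that $L$ is homogeneous. A plot of $L$ lifts locally to a plot $\gamma$ of $\CG_x^\circ$. Take $\sigma$ and $g$ as in Lemma~\ref{lem:fibers}. Since $P$ is connected, $g_p(b)$ lies in the same component of $\CG_x$ as $b$. So $g_p$ and its inverse preserve $\CG_x^\circ$, and they cover the open embedding $t\circ\sigma(p,\cdot)$ and its inverse. Therefore the maps $t\circ\sigma(p,\cdot)$ restrict to a motion of $L$, which extends the given plot.

By Theorem~\ref{thm:homogeneous}, $L$ is locally Euclidean. The motions just constructed are restrictions of local diffeomorphisms of $M$, and they move a point of $L$ to any nearby point. So the inclusion $L\to M$ has constant rank. Being injective, it is an immersion. Pulling back a Riemannian metric shows that the connected space $L$ is second countable.

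The restriction $\CG_L$ consists of the arrows with both ends in $L$. Its plots are the plots of $\CG$ whose source and target are smooth as maps to $L$. We check the hypotheses of Lemma~\ref{lem:transitive}. Local sections of $t\colon\CG_x^\circ\to L$ exist because $L$ has the quotient diffeology. Let $\lambda$ be one defined near $x$.

Let $\gamma$ be a plot of the isotropy group $I$ at $x$. By translation we may assume $\gamma(0)=1_x$. Locally $\gamma=\Gamma\circ F$, where $\Gamma$ is a plot of $\CG_x^\circ$ of dimension at most $\dim\CG_x$. Then
\[ w\mapsto\lambda(x)\,\lambda\bigl(t(\Gamma(w))\bigr)\inv\,\Gamma(w) \]
is a plot of $I$ through which $\gamma$ factors by $F$. So $I$ has finite dimension, and $\CG_L$ is a singular Lie groupoid.
\end{proof}

\subsection{Recognizing singular Lie groupoids}
\begin{proof}[Proof of Theorem~\ref{thm:groupoid}(b)]
Suppose first that $\CG$ is a singular Lie groupoid, and let $\pi\colon U\to\CG$ be a quasi-\'etale chart. Then $s\circ\pi$ is a submersion. Both $\pi$ and its restrictions to the fibers of $s\circ\pi$ are local subductions with totally disconnected fibers. By Lemmas~\ref{lem:nondegenerate} and~\ref{lem:fibers}(b),
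\[ \dim U=\dim M+\dim\CG_x\qquad\text{for all }x\in s(\pi(U)). \]
So $\dim\CG_x$ is locally constant, hence constant. All charts then have the same dimension, which is $\dim\CG$.

Conversely, assume the two conditions, and let $r$ be the common dimension of the source fibers. Fix $a\in\CG_x$ and a local subduction $\pi\colon(W,w)\to(\CG,a)$ from a manifold. Near $w$ write $\pi=\Gamma\circ F$, where $\Gamma\colon V\to\CG$ is a plot with $\dim V\le\dim M+r$. Put $v=F(w)$. We will show that $\Gamma$ is a quasi-\'etale chart near $v$.

Since $s\circ\pi$ is a submersion, so is $s\circ\Gamma$ after shrinking $V$. Its fibers $V_y$ have dimension at most $r$. Every plot at $a$ lifts through $\pi$ at $w$, and therefore through $\Gamma$ at $v$. This applies to a Q-chart of $\CG_x$ at $a$, whose lift takes values in $V_x$. By Lemma~\ref{lem:Qchart}(b), the map $\Gamma\colon V_x\to\CG_x$ is a Q-chart near $v$.

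Lift $\Gamma$ near $v$ to a map $F'$ with $\pi\circ F'=\Gamma$ and $F'(v)=w$, and put $\phi=F\circ F'$. Then $\Gamma\circ\phi=\Gamma$ and $\phi(v)=v$. The map $\phi$ covers the identity of $M$, and by unique lifting it is the identity on $V_x$ near $v$. So $\phi$ is a local diffeomorphism at $v$.

Let $v'$ be close to $v$. A plot at $\Gamma(v')$ lifts through $\pi$ at $F'(v')$, and hence through $\Gamma$ at $\phi(v')$. Composing with $\phi\inv$ gives a lift through $\Gamma$ at $v'$. Thus, after shrinking $V$ again, $\Gamma$ is a local subduction.

Every source fiber has Q-charts of dimension $r$ at all of its points. Lemma~\ref{lem:Qchart}(b) now shows that each map $\Gamma\colon V_y\to\CG_y$ is a Q-chart near every point of $V_y$. Consequently the fibers of $\Gamma$ are totally disconnected. If $f$ is smooth and $\Gamma\circ f=\Gamma$, then $f$ covers the identity of $M$, and by the same lemma it is a local diffeomorphism on each $V_y$. So $f$ is a local diffeomorphism, and $\Gamma$ is a quasi-\'etale chart.

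We have shown that $\CG$ is quasi-\'etale. Its source map is a local subduction with quasi-\'etale fibers, so $\CG$ is a singular Lie groupoid.
\end{proof}

We finish with two groupoids that satisfy the hypotheses of Theorem~\ref{thm:groupoid} and exactly one of the conditions in (b).

\begin{example}\label{ex:cross}
Let $\CG\grpd\RR$ be the equivalence relation $y\sim\pm y$, with the quotient diffeology from the action groupoid $\ZZ/2\ltimes\RR$. Then $\dim\CG=1$ and every source fiber has dimension $0$, so the dimension formula holds. Near the unit at $0$, every plot is locally contained in one of the two branches. No single plot can lift both branches, so $\CG$ is not locally a quotient of a manifold.
\end{example}

\begin{example}\label{ex:jump}
Start with the trivial bundle of groups $\RR\times\RR\to\RR$, and collapse each fiber over $y\ne0$ to a point. The quotient map is a local subduction, and the quotient $\CG$ is a diffeological groupoid whose source map is a submersion. Here $\dim\CG_0=1$, while $\dim\CG_y=0$ for $y\ne0$. The Lie algebroids of the leaves have different ranks, so they do not assemble into a Lie algebroid over $\RR$.
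\end{example}

\end{document}
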